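\documentclass[a4paper, 12pt]{article}

\usepackage{amsfonts, amsmath, amsthm}
\usepackage{latexsym}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hyp}{\mathbb{H}_+}
\newcommand{\Fc}{F^{\mathrm{cub}}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1 \rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A short proof of the Kim--Sunagawa decay estimates for
dissipative Klein-Gordon systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}\ We study small solutions of cubic Klein-Gordon
systems on the line under the structural conditions of Kim and Sunagawa.
We give a short proof of their theorems on global existence and logarithmically
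improved $L^p$-decay, $2\le p\le\infty$. All of them follow from one crude
energy estimate and one inequality for the change of the amplitude over a
period. Neither a slowly growing energy nor a normal form is needed.

\section{Introduction}\label{sec_intro}
This note concerns the system
\begin{equation}\label{eq}
 (\Box+1)u=F(u,\pa_tu,\pa_xu),\qquad t>0,\ x\in\R,
\end{equation}
for an $\R^N$-valued function $u$, with the initial condition
\begin{equation}\label{data}
 u(0,x)=\eps f(x),\qquad \pa_tu(0,x)=\eps g(x).
\end{equation}
Here $\Box=\pa_t^2-\pa_x^2$, $f,g\in C_0^\infty(\R;\R^N)$, $\eps>0$ is small,
and $F:\R^{3N}\to\R^N$ is a smooth map with $F(W)=O(|W|^3)$ as $W\to0$.

Free solutions decay like $t^{-1/2}$, so a cubic term acts like a potential of
the non-integrable size $1/t$, and its algebraic form matters. For a single
equation, small solutions may blow up (see \cite[Proposition~7.8.8]{Hor}).
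Delort~\cite{De} gave a condition for global existence and found the asymptotic
profile, and Lindblad and Soffer~\cite{LS} gave a short proof for $F=-u^3$.
Sunagawa~\cite{Su2} treated dissipative terms such as $-(\pa_tu)^3$, which
improve the decay by a factor $(\log t)^{-1/2}$. Weaker forms of dissipation
are classified by Nishii~\cite{Ni}.

For systems an explicit profile is usually not available. After the work
\cite{Su1} on the complex equation $(\Box+1)U=|U|^2U$, Kim and
Sunagawa~\cite{KS} found conditions, expressed through a Hermitian form, which
give global existence and the logarithmic gain for every $N$. Kim~\cite{Kim}
extended their method to different masses.

Our purpose is to simplify the proof of the theorems of \cite{KS}. We keep its
setting: the hyperbolic coordinates of Klainerman~\cite{Kl}, a weight as in
\cite{De}, the complex amplitude $\alpha$ of \cite{Su1, Su2, LS}, and the form
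$\jb{\alpha,A\alpha}$ of \cite{KS}. Within this setting the proof in \cite{KS}
has three technical parts, and we replace each of them.
\begin{itemize}
\item[(a)] In \cite{KS} the weighted energy is shown to grow slowly by a
descending induction on the number of derivatives, based on two energy
inequalities from \cite{Su1}. We let the energy grow like the fourth power of
the time, and interpolate once with the $L^\infty$-norm that is being estimated.
\item[(b)] In \cite{KS} the cubic term is expanded into harmonics, and the
oscillating ones are removed twice, by integration by parts for boundedness and
by a normal form for decay. We integrate over a single period, which produces
the quantity in the hypothesis directly.
\item[(c)] In \cite{KS} the logarithmic gain requires a further argument with a
multiplier of size $(\log t)^2$ (compare \cite[Lemma~4.1]{KMS}). We sum the
increments of one reciprocal, and obtain the three theorems together.
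\end{itemize}
The terms of $F$ of order four and higher, which are set aside in \cite{KS}, are
included. Interpolation against a rapidly growing high norm is a familiar device
from Nash--Moser theory, and freezing a slow variable over a period is the basic
step of the averaging method (see \cite{SVM}). What we add is the observation
that they suffice here. Apart from local existence, we quote only the calculus
inequalities \eqref{product}--\eqref{interp}.

\section{Main Results}\label{sec_main}
Let $\Fc$ be the third order Taylor polynomial of $F$ at the origin, and let
$\Hyp=\{(\omega_0,\omega_1)\in\R^2:\omega_0>0,\ \omega_0^2-\omega_1^2=1\}$.
For $Y\in\C^N$ and $\omega\in\Hyp$, put
\begin{equation}\label{Phi}
 \Phi(Y,\omega)=\frac1{2\pi}\int_0^{2\pi}
 \Fc\bigl(\re(Ye^{i\theta}),\,-\omega_0\im(Ye^{i\theta}),\,
 \omega_1\im(Ye^{i\theta})\bigr)e^{-i\theta}\,d\theta .
\end{equation}
This is the contour integral of \cite{KS} in parametrized form. We write
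$\jb{Y,Z}=\sum_jY_j\overline{Z_j}$. The following three theorems are those of
\cite{KS}. In each, $A$ denotes some positive definite Hermitian $N\times N$
matrix, and the hypothesis is imposed for all $(Y,\omega)\in\C^N\times\Hyp$.

\begin{thm}\label{thm1}
Suppose that $\im\jb{\Phi(Y,\omega),AY}\le0$. Then, for all sufficiently small
$\eps$, the problem \eqref{eq}--\eqref{data} has exactly one global classical
solution, and
$$
 \sum_{|I|\le1}\|\pa_{t,x}^Iu(t)\|_{L^p}\le C\eps(1+t)^{-(1/2-1/p)},
 \qquad t\ge0,\ \ 2\le p\le\infty.
$$
\end{thm}

\begin{thm}\label{thm2}
Suppose that $\im\jb{\Phi(Y,\omega),AY}\le-C^*\omega_0|Y|^4$ with $C^*>0$.
Then this solution also obeys
$$
 \|u(t)\|_{L^p}\le C\frac{(1+t)^{-(1/2-1/p)}}{\sqrt{\log(2+t)}},
 \qquad t\ge0,\ \ 2\le p\le\infty.
$$
\end{thm}

\begin{thm}\label{thm3}
Suppose that $\im\jb{\Phi(Y,\omega),AY}\le-C_*\omega_0^3|Y|^4$ with $C_*>0$.
Then this solution also obeys
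$$
 \sum_{|I|\le1}\|\pa_{t,x}^Iu(t)\|_{L^p}
 \le C\frac{(1+t)^{-(1/2-1/p)}}{\sqrt{\log(2+t)}},
 \qquad t\ge0,\ \ 2\le p\le\infty.
$$
\end{thm}

The model case in \cite{KS} is $F=a_1|u|^2u-a_2|\pa_tu|^2\pa_tu$ with $N=2$,
$a_1\in\R$ and $a_2>0$. Theorem~\ref{thm3} applies to it with $A$ the identity,
because
$$
 \im\jb{\Phi(Y,\omega),Y}
 =-\frac{a_2\omega_0^3}{8}\bigl(2|Y|^4+|Y_1^2+Y_2^2|^2\bigr).
$$

\begin{rmk}
After multiplying $A$ by a positive constant, we may take $C^*=1$ or $C_*=1$.
The three hypotheses then become
\begin{equation}\label{hyp}
 \im\jb{\Phi(Y,\omega),AY}\le-\gamma(\omega)\,\omega_0^3|Y|^4
\end{equation}
with $\gamma=0$, $\gamma=\omega_0^{-2}$ and $\gamma=1$, respectively. Until the
last paragraph of the proof we use only \eqref{hyp} and $0\le\gamma\le1$.
\end{rmk}

Section~\ref{sec_red} rewrites the system in hyperbolic coordinates.
Section~\ref{sec_apriori} proves a pointwise a priori bound, and
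Section~\ref{sec_decay} reads off the decay rates from it. The letters $C$ and
$c$, as well as the constants in $O(\cdot)$, stand for positive numbers
depending only on $F$, $A$, $f$, $g$ and the number of derivatives involved.

\section{Reduction of the Problem}\label{sec_red}
We use the classical local theory for systems
$(\pa_s^2-\pa_\xi^2)w=\mathcal N(s,\xi,w,\pa w)$ with $C_0^\infty$-data, where
$\mathcal N$ is smooth and $\mathcal N(s,\xi,0,0)=0$ (see
\cite[Chapter~6]{Hor}, and \cite[Proposition~1.4]{De} for its use in this
setting). A classical solution is determined by its data in each backward
characteristic triangle, so supports spread with speed at most one. A smooth
solution exists, and it continues as long as $|w|+|\pa w|$ stays bounded. If the
data are $\eps$ times a fixed pair, then for small $\eps$ the solution exists on
any prescribed bounded interval, and each of its derivatives is $O(\eps)$ there.

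Fix $\tau_0\ge2\pi$ such that $f$ and $g$ vanish for $|x|\ge\tau_0-1$.
{\em From now on we translate time so that the data are given at $t=\tau_0$.}
The solution is then supported in $K=\{t\ge\tau_0,\ |x|\le t-1\}$. Put
$$
 t=\tau\omega_0,\qquad x=\tau\omega_1,\qquad
 \omega=(\cosh z,\sinh z),\qquad y=\tanh z,
$$
so that
$$
 \pa_t=\omega_0\Bigl(\pa_\tau-\frac y\tau\pa_z\Bigr),\quad
 \pa_x=\omega_0\Bigl(-y\pa_\tau+\frac1\tau\pa_z\Bigr),\quad
 \Box=\pa_\tau^2+\frac1\tau\pa_\tau-\frac1{\tau^2}\pa_z^2.
$$
Since $\tau^2=(t-|x|)(t+|x|)$, we have
\begin{equation}\label{ttau}
 \tau\le t\le\tau^2\qquad\text{on }K.
\end{equation}
Hence $K\cap\{\tau\le\tau_0\}$ is compact. For small $\eps$ the solution exists
there, and it leaves on $\tau=\tau_0$ compactly supported data which are
$O(\eps)$ in every Sobolev norm. The local theory applies again for
$\tau\ge\tau_0$, because $\tau^2\Box=\pa_s^2-\pa_z^2$ with $s=\log\tau$. The
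support remains in $K$, that is, in $|z|\le\log\tau$.

For $\tau\ge\tau_0$ we work with
$$
 v=t^{1/2}\omega_0u=\tau^{1/2}\omega_0^{3/2}u,\qquad
 X=\Bigl(v,\pa_\tau v,\frac1\tau\pa_zv\Bigr),\qquad
 V=t^{1/2}(u,\pa_tu,\pa_xu).
$$
Passing from $u$ to $v$ turns $\pa_\tau$ into $\pa_\tau-\frac1{2\tau}$ and
$\pa_z$ into $D=\pa_z-\frac32y$. Thus
\begin{equation}\label{V}
 V=V_0+\frac1\tau\Bigl(0,\,-\frac v2-yDv,\,\frac{yv}2+Dv\Bigr),\qquad
 V_0=\Bigl(\frac v{\omega_0},\,\pa_\tau v,\,-y\pa_\tau v\Bigr).
\end{equation}
By Taylor's formula, $F(W)=\sum_{|\beta|=3}W^\beta F_\beta(W)$ with smooth
$F_\beta$, and $\Fc(W)=\sum_{|\beta|=3}W^\beta F_\beta(0)$. With
$b=\frac94y^2-\frac32y'-\frac14$, the equation \eqref{eq} becomes
\begin{gather}
 \pa_\tau^2v+v=\frac1{\tau^2}\bigl(\pa_z^2v-3y\pa_zv+bv\bigr)+G,\label{veq}\\
 G=t^{1/2}\omega_0F(t^{-1/2}V)
 =\frac1\tau\sum_{|\beta|=3}V^\beta F_\beta(t^{-1/2}V).\label{G}
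\end{gather}
The functions $y$, $b$, $\omega_0^{-1}$, $t^{-1/2}$ and each of their
$z$-derivatives are bounded on $\tau\ge\tau_0$. So \eqref{V} gives
\begin{equation}\label{VX}
 |V|\le C|X|,\qquad \|V\|_{H^m}+\|t^{-1/2}V\|_{H^m}\le C\|X\|_{H^m},
\end{equation}
where $\|w\|_{H^m}^2=\sum_{k\le m}\int_\R|\pa_z^kw|^2dz$. In particular, the
solution continues as long as $X$ stays bounded.

\section{A Priori Estimate}\label{sec_apriori}
For a solution defined on $\tau_0\le\tau\le T$, let
$$
 M=M(T)=\eps+\sup_{[\tau_0,T]\times\R}|X|.
$$

\begin{lem}\label{lem}
Suppose \eqref{hyp}. There are $\eps_1,C_1>0$, independent of $T$, such that if
$\eps\le\eps_1$ and $M(T)\le\sqrt\eps$, then
\begin{equation}\label{main}
 |X(\tau,z)|\le\frac{C_1}{\sqrt{\eps^{-2}+\gamma(\omega)\log\tau}}
 \qquad\text{on }[\tau_0,T]\times\R.
\end{equation}
\end{lem}

Global existence follows from this. Indeed, $M$ is continuous in $T$ and
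$M(\tau_0)=O(\eps)$, while the lemma improves $M\le\sqrt\eps$ to
$M\le(1+C_1)\eps$. For small $\eps$, therefore, $M$ never reaches $\sqrt\eps$.
The solution is global, and \eqref{main} holds for all $\tau\ge\tau_0$.

We need three standard inequalities for functions on $\R$:
\begin{gather}
 \|w_1w_2\|_{H^m}\le C\bigl(\|w_1\|_{L^\infty}\|w_2\|_{H^m}
   +\|w_2\|_{L^\infty}\|w_1\|_{H^m}\bigr),\label{product}\\
 \|\varphi(w)-\varphi(0)\|_{H^m}\le C\|w\|_{H^m},\label{comp}\\
 \sum_{k\le2}\|w^{(k)}\|_{L^\infty}
   \le C\|w\|_{L^\infty}^{7/8}\|w\|_{H^{17}}^{1/8}.\label{interp}
\end{gather}
The first two are Moser's estimates \cite[Chapter~13, \S3]{Ta}. In \eqref{comp},
$\varphi$ is smooth, and $C$ depends on $\varphi$ and on a bound for
$\|w\|_{L^\infty}$. The third combines the Sobolev embedding with the
Landau--Kolmogorov inequality
$\|w^{(k)}\|_{L^\infty}\le
C\|w\|_{L^\infty}^{1-k/16}\|w^{(16)}\|_{L^\infty}^{k/16}$ of \cite{Ko}.

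\medskip
\noindent\textbf{Proof of Lemma~\ref{lem}.}
Put $\mu=\eps^{1/8}M^{7/8}$ and $\eta=\mu M$. By assumption,
$$
 M^2\le\eps\le\mu\le M\le1,\qquad \eps^2\le\mu^2\le\eta\le1.
$$

\noindent\underline{(Step 1)} {\em A crude energy estimate.}
Let $m=17$ and $E(\tau)=\|X(\tau)\|_{H^m}$. Taking the $H^m$-inner product of
\eqref{veq} with $\pa_\tau v$, we get
$$
 \frac12\frac{d}{d\tau}E^2+\frac1{\tau^3}\|\pa_zv\|_{H^m}^2
 \le E\,\Bigl\|\frac{-3y\pa_zv+bv}{\tau^2}+G\Bigr\|_{H^m}.
$$
Since $|y|\le1$, the Leibniz rule gives
$$
 \|{-3y\pa_zv}+bv\|_{H^m}\le3\|\pa_zv\|_{H^m}+C\|v\|_{H^m}\le(3\tau+C)E.
$$
(The coefficient $3$ does not depend on $m$, which is why a large $m$ helps.)
From \eqref{G}, \eqref{VX}, \eqref{product} and \eqref{comp} we have
$\|G\|_{H^m}\le CM^2E/\tau\le E/\tau$ if $\eps_1$ is small. Thus
$\frac12(E^2)'\le(4\tau^{-1}+C\tau^{-2})E^2$, and so
\begin{equation}\label{energy}
 E(\tau)\le C\eps\tau^4.
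\end{equation}
Now \eqref{interp} yields
\begin{equation}\label{vz}
 |v|+|\pa_zv|+|\pa_z^2v|\le CM^{7/8}(\eps\tau^4)^{1/8}=C\mu\tau^{1/2}.
\end{equation}

\noindent\underline{(Step 2)} {\em One period.}
By \eqref{G} and $t\ge\tau$ we have $G=\tau^{-1}\Fc(V)+O(M^4\tau^{-3/2})$. By
\eqref{V} and \eqref{vz} we have $V-V_0=O(\mu\tau^{-1/2})$. Using \eqref{vz}
also for the linear terms in \eqref{veq}, we find
\begin{equation}\label{osc}
 \pa_\tau^2v+v=\frac1\tau\Fc(V_0)+O(\mu\tau^{-3/2}).
\end{equation}
Fix $z$ and drop it from the notation; no constant below depends on it. Let
$\alpha=e^{-i\tau}(v-i\pa_\tau v)$, so that $v=\re(\alpha e^{i\tau})$,
$\pa_\tau v=-\im(\alpha e^{i\tau})$ and $|\alpha|\le M$. As
$\alpha'=-ie^{-i\tau}(\pa_\tau^2v+v)$, the equation \eqref{osc} reads
\begin{equation}\label{ode}
 \alpha'(\tau)=\frac1\tau H(\tau,\alpha(\tau))+O(\mu\tau^{-3/2}),
\end{equation}
where
$$
 H(\theta,Y)=-ie^{-i\theta}\Fc\bigl(\omega_0^{-1}\re(Ye^{i\theta}),\,
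 -\im(Ye^{i\theta}),\,y\im(Ye^{i\theta})\bigr).
$$
This is a cubic form in $(Y,\overline Y)$ whose coefficients are bounded
uniformly in $\theta$ and $z$. It is $2\pi$-periodic in $\theta$, and by
\eqref{Phi} its mean is $-i\omega_0^{-3}\Phi(Y,\omega)$.

Put $\Psi=\jb{\alpha,A\alpha}$, which is comparable to $|\alpha|^2$, and let
$\tau_0\le\tau\le\sigma\le\tau+2\pi\le T$. By \eqref{ode},
$$
 \Psi'(\sigma)=\frac2\sigma\re\jb{H(\sigma,\alpha(\sigma)),A\alpha(\sigma)}
 +O(\eta\tau^{-3/2}),
 \qquad |\alpha(\sigma)-\alpha(\tau)|\le\frac{C\mu}\tau.
$$
Replacing $2/\sigma$ by $2/\tau$ and $\alpha(\sigma)$ by $\alpha(\tau)$ in the
main term costs at most $C(M^4+M^3\mu)\tau^{-2}\le C\eta\tau^{-2}$. We make this
replacement and integrate over $\sigma\in[\tau,\tau+2\pi]$. By \eqref{hyp},
\begin{align}
 \Psi(\tau+2\pi)-\Psi(\tau)
 &=\frac{4\pi}{\tau\omega_0^3}\im\jb{\Phi(\alpha(\tau),\omega),A\alpha(\tau)}
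   +O(\eta\tau^{-3/2})\nonumber\\
 &\le-\frac{c_0\gamma}\tau\Psi(\tau)^2+C_0\eta\tau^{-3/2}\label{period}
\end{align}
with constants $c_0,C_0>0$.

\medskip
\noindent\underline{(Step 3)} {\em Summation.}
We absorb the error in \eqref{period} by setting
$$
 P(\tau)=\Psi(\tau)+2C_0\eta\tau^{-1/2}>0.
$$
Since $\tau\ge2\pi$, we have
$\tau^{-1/2}-(\tau+2\pi)^{-1/2}\ge\pi(2\tau)^{-3/2}\ge\tau^{-3/2}$. Since
$\gamma\le1$ and $\eta\tau^{-1/2}\le1$, we have
$\gamma P^2\le2\gamma\Psi^2+8C_0^2\eta\tau^{-1/2}$. Hence \eqref{period} gives
$$
 P(\tau)-P(\tau+2\pi)\ge\frac{c_0\gamma\Psi(\tau)^2+C_0\eta\tau^{-1/2}}\tau
 \ge\frac{c\gamma}\tau P(\tau)^2\ge0.
$$
Dividing by $P(\tau)P(\tau+2\pi)$, which is at most $P(\tau)^2$, we obtain
\begin{equation}\label{recip}
 \frac1{P(\tau+2\pi)}-\frac1{P(\tau)}\ge\frac{c\gamma}\tau.
\end{equation}

Write any $\tau\in[\tau_0,T]$ as $\tau_1+2\pi n$ with an integer $n\ge0$ and
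$\tau_0\le\tau_1<\tau_0+2\pi$. By \eqref{energy} and the Sobolev embedding,
$P(\tau_1)\le C(\eps^2+\eta)\le C\eta$. Summing \eqref{recip} over the $n$
periods, and noting that $\gamma\log\tau_1\le C\le C/\eta$, we get
$$
 \frac1{P(\tau)}\ge c\Bigl(\frac1\eta+\gamma\log\frac\tau{\tau_1}\Bigr)
 \ge c\Bigl(\frac1\eta+\gamma\log\tau\Bigr),
$$
with a smaller $c$ in the last expression. By \eqref{vz}, it follows that
\begin{equation}\label{last}
 |X|^2=|\alpha|^2+\frac{|\pa_zv|^2}{\tau^2}\le C\Psi+\frac{C\mu^2}\tau
 \le CP\le\frac C{\eta^{-1}+\gamma\log\tau}.
\end{equation}
Taking the supremum over $\tau$ and $z$, we find
$M^2\le C\eta=C\eps^{1/8}M^{15/8}$, that is, $M\le C\eps$. Therefore
$\eta\le C\eps^2$, and \eqref{last} implies \eqref{main}. \qed

\section{Proof of the Decay Estimates}\label{sec_decay}
Recall that $t^{1/2}\omega_0u=v$, and that $\log\tau\ge\frac12\log t$ on $K$ by
\eqref{ttau}. So \eqref{VX} and \eqref{main} give
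\begin{equation}\label{pointwise}
 \omega_0|u|+|\pa_tu|+|\pa_xu|
 \le\frac{C\,t^{-1/2}}{\sqrt{\eps^{-2}+\gamma(\omega)\log t}}
\end{equation}
on $K\cap\{\tau\ge\tau_0\}$. The same bound holds on the compact set
$K\cap\{\tau\le\tau_0\}$, where $t$ and $\omega_0$ are bounded and the left side
is $O(\eps)$. (For $N=1$, a bound of this kind is derived in \cite{Ni} from the
explicit profile of \cite{Su2}.)

With $\gamma=0$, \eqref{pointwise} gives
$|u|+|\pa_tu|+|\pa_xu|\le C\eps t^{-1/2}$. With $\gamma=\omega_0^{-2}$, the
factor $\omega_0$ cancels and $|u|\le C(t\log t)^{-1/2}$. With $\gamma=1$, we
get $|u|+|\pa_tu|+|\pa_xu|\le C(t\log t)^{-1/2}$. These functions vanish for
$|x|\ge t$, so their $L^p$-norms are at most $(2t)^{1/p}$ times their
$L^\infty$-norms. Finally we undo the time translation by replacing $t$ with
$t+\tau_0\ge t+2$. Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3} follow; the
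uniqueness statement is part of the local theory. \qed

\end{document}
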